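\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\STP}{\textsc{STP}[1,2]}
\newcommand{\opt}{\mathit{opt}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\bf A Short Proof of the 1.25 Ratio for\\ the Steiner Tree Problem
with Distances\\ One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, Karpinski and Zelikovsky gave a $5/4$ approximation for Steiner trees
in metrics with distances one and two. We prove this bound by a short counting
argument. The algorithm is theirs, with a stronger exchange test in one phase.
An example shows that with the plain exchange the ratio can approach $14/11$.
\end{abstract}

\section{Introduction}

For Steiner trees in metrics with distances one and two, Bern and Plassmann
\cite{BP} obtained the approximation ratio $4/3$, and Robins and Zelikovsky
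\cite{RZ} obtained ratios tending to about $1.279$. Berman, Karpinski and
Zelikovsky \cite{BKZ} gave the ratio $5/4$ for a single algorithm with six
phases. Their proof, the only one we know, transforms an optimum solution as
the algorithm runs. It keeps potentials on three kinds of objects,
redistributes them between phases, and checks a long list of cases. In our
proof the optimum is cut into pieces once and never changes. The potentials
are replaced by the fact that a connected graph on $N$ nodes has at least
$N-1$ edges.

Phase 5 of \cite{BKZ} exchanges a 3-star for a larger tree. We allow the other
3-stars to be chosen anew during the exchange. This shortens the proof, and it
also repairs the algorithm: if the other stars stay fixed, the bound $5/4$
fails (Section~\ref{sec:example}). Our only other change is a convention about
contraction, stated in Section~\ref{sec:def}.

The six phases, comets, the cost index and the idea of cutting the optimum into
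comets come from \cite{BKZ}. Our clusters are a static version of the connected
components tracked there. No lemma of that paper is assumed. Matroid parity was
applied to Steiner trees in \cite{PS,BFZ}. Testing a move against an optimal
completion is the idea behind the semi-local optimization of Duh and F\"urer
\cite{DF}.

\section{Definitions and Notation}\label{sec:def}

An instance of \STP{} is a graph $G$ with a nonempty set of nodes called
\emph{terminals}. A pair of nodes costs 1 if it is an edge, and 2 otherwise.
The least cost of a set of pairs connecting all terminals is $\opt$.

An \emph{$(a,b)$-comet} is a tree in $G$ made of a non-terminal \emph{center},
$b$ terminals attached to the center, and $a$ \emph{forks}. A fork is a
non-terminal that is attached to the center and carries two more terminals.
An \emph{$s$-star} is a $(0,s)$-comet. For an $(a,b)$-comet $K$ put
\[
r(K)=2a+b-1,\qquad g(K)=a+b-2 .
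\]
Then $K$ has $r(K)+1$ terminals and costs $2r(K)-g(K)$. We call $g(K)$ its
\emph{gain}. If $r(K)>0$, its \emph{cost index} is $1-g(K)/r(K)$.

To \emph{collapse} a comet, or an edge between terminals, we buy its edges and
identify its terminals. The residual instance is denoted $G/K$. Any solution of
$G/K$ gives, together with $K$, a solution of $G$. In \cite{BKZ} the
non-terminals of $K$ are merged as well. Here they remain available, and an
edge that is bought twice is counted twice. So a collapse never creates an edge
between terminals, and never increases the number of terminals adjacent to a
non-terminal. After several collapses, each terminal represents a \emph{class}
of original terminals.

A set of 3-stars is \emph{acyclic} if its members can be collapsed in turn,
each having three distinct terminals when its turn comes. Equivalently,
replacing each star on terminals $x,y,z$ by the two edges $xy,xz$ gives a
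forest. Let $\nu(G)$ be the maximum size of an acyclic set. A maximum acyclic
set can be found in polynomial time by the graphic matroid parity algorithm
\cite{L,GS}. Given a multigraph whose edges are grouped in pairs, that
algorithm finds a largest set of pairs whose union is a forest.

\section{Analyzing Greedy Star Selection}

We first describe the counting method and apply it to stars alone.

Suppose the terminals are partitioned in two ways: into \emph{classes}, made by
an algorithm, and into \emph{pieces}, chosen in the analysis. A \emph{cluster}
is a minimal nonempty set that is both a union of classes and a union of
pieces. The clusters partition the terminals. Let $c(X)$ be the number of
classes that meet a set $X$.

\begin{lemma}\label{lem:count}
Every cluster $Q$ satisfies $c(Q)\le 1+\sum_{P}(c(P)-1)$, where the sum is over
the pieces $P$ of $Q$.
\end{lemma}

\begin{proof}
Join each piece of $Q$ to the classes that it meets. This bipartite graph is
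connected. It has $c(Q)+\sum_P 1$ nodes and $\sum_P c(P)$ edges.
\end{proof}

\begin{lemma}\label{lem:stars}
Let $\mathcal T$ be a family of disjoint sets, each the terminal set of a
3-star or a 4-star. Suppose that collapsing $\alpha$ 4-stars leaves an instance
with no 4-star. Then that instance has an acyclic set of at least
\[
\sum_{T\in\mathcal T}(|T|-2)-2\alpha
\]
3-stars, which use only classes that meet members of $\mathcal T$.
\end{lemma}

\begin{proof}
After the $\alpha$ collapses, each $T\in\mathcal T$ meets at most three
classes. As long as some $T$ meets exactly three, collapse the 3-star on these
classes. In the end $c(T)\le2$ for all $T$, and $c(T)=1$ if $T$ was used.

Take as pieces the members of $\mathcal T$ and the remaining single terminals.
Let a cluster $Q$ contain $i$ collapsed 4-stars, $j$ collapsed 3-stars and $q$
members of $\mathcal T$. Let $h\le 2q$ be the sum of $|T|-2$ over these
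members. By Lemma~\ref{lem:count},
\[
2q+h-3i-2j\;\le\;|Q|-3i-2j\;=\;c(Q)\;\le\;1+q-j .
\]
Hence $3i+j+1\ge q+h\ge\frac32h$, so $h\le 2i+j+\frac23$. As $h$ is an integer,
$j\ge h-2i$. Now sum over the clusters.
\end{proof}

\section{The 5/4 Approximation for \STP}

In the description of the \emph{Six-Phase Algorithm}, $G$ is the current
residual instance.

\begin{center}
\fbox{\parbox{5.5in}{
\begin{enumerate}
\item While an edge joins two terminals, collapse it.
\item While there is a star with five or more terminals, collapse it.
\item While there is a 4-star, collapse it.
\item Compute a maximum acyclic set $F$ of 3-stars.
\item While some $(1,3)$-comet $K$ has $\nu(G/K)\ge|F|-1$, collapse $K$ and
recompute $F$. Then collapse the stars of $F$.
\item While some comet has cost index below 1, collapse one of least index.
Then join the remaining terminals by a spanning tree on them.
\end{enumerate}}}
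\end{center}

The running time is polynomial. Every collapse reduces the number of terminals,
and Phase~5 has polynomially many comets to test. In Phase~6 no 3-star is left,
so each non-terminal is adjacent to at most two terminals. For a fixed center
with $b\le2$ fixed terminals, the index $(a+1)/(2a+b-1)$ decreases as $a$
grows. As noted in \cite{BKZ}, a largest set of forks is then given by a
maximum matching on the other terminals.

\subsection{Analysis of Phases 1 and 2}

Identifying two terminals lowers $\opt$ by at least 1, because we can delete
one pair from the path between them in an optimum tree. So a step of Phase~1
costs 1 and lowers $\opt$ by at least 1. A step of Phase~2 costs $s\ge5$ and
lowers $\opt$ by at least $s-1\ge\frac45s$.

It therefore suffices to prove the ratio $5/4$ for the instance left by
Phase~2. From now on $\opt$ refers to that instance, $R$ is its set of
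terminals, and $n=|R|$.

\subsection{Preparing the Analysis of Phases 3--6}

Take an optimum tree, with $s$ non-terminals and $\kappa-1$ non-edges. Then
$\opt=n+s+\kappa-2$. Deleting the non-edges leaves $\kappa$ trees. Each of them
contains a terminal, since otherwise it would be cheaper to drop it and
reconnect the others. In each tree choose a terminal as the \emph{root}. Every
other terminal has a non-terminal parent.

Going from the leaves up, declare a non-terminal to be a fork if
\begin{itemize}
\item its parent is a non-terminal,
\item exactly two of its children are terminals, and
\item none of its children is a fork.
\end{itemize}
Declare all other non-terminals to be centers. The parent of a fork is a
center. So each center, with its terminal children, its fork children and their
terminal children, forms an $(a,b)$-comet, where $b\le4$. These comets are
disjoint, and they cover all nodes of the optimum tree except the roots.

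Our \emph{pieces} are the single roots and the nonempty terminal sets of these
comets. The center of a $(0,2)$-comet can fail to be a fork only by having a
terminal parent. Hence
\begin{equation}\label{eq:two}
\text{the piece of a $(0,2)$-comet lies in the terminal set of a 3-star.}
\end{equation}

We assign three numbers to each piece $P$.
\[
\begin{array}{l|ccc}
 & m(P) & h(P) & w(P)\\ \hline
\text{root} & 1 & 0 & 1\\
(a,b)\text{-comet},\ b\le1 & a+1 & 0 & a+3\\
(a,b)\text{-comet},\ b\ge2 & a+1 & b-2 & a+1
\end{array}
\]
Pieces in the first two rows are \emph{light}. We extend $m$, $h$ and $w$
additively to unions of pieces.

Since $m(R)\le s+\kappa$, we have $\opt\ge n-2+m(R)$. Every piece satisfies
$5m(P)\ge 2|P|+w(P)-2h(P)$, and a root satisfies this with 2 to spare. There is
at least one root, so
\begin{equation}\label{eq:opt}
5\,\opt\;\ge\;7n-8+w(R)-2h(R).
\end{equation}

\subsection{Analysis of Phases 3--6}

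Stop the run at the first moment of Phase~6 when no comet has index at most
$3/4$. Let $\Gamma$ be the total gain from Phase~3 up to this moment. Later
collapses have positive gain, so the algorithm pays at most $2(n-1)-\Gamma$.
The function $c$ and the clusters refer to the classes at this moment, and only
comets collapsed before it are considered. Each of them lies within one
cluster.

Let $G_3$ be the instance after Phase~3. Let $G_5$ be the instance after the
loop of Phase~5, and let $F$ be the maximum acyclic set of $G_5$ that is then
collapsed. We call the following collapsed comets \emph{special}:
\begin{itemize}
\item the 4-stars of Phase~3, say $\alpha$ of them;
\item the $(1,3)$-comets of Phase~5, say $\beta$ of them;
\item the comets of Phase~6 with index below $3/4$, say $\gamma$ of them.
\end{itemize}
If a cluster contains no special comet, its terminals are still unmerged in
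$G_3$ and in $G_5$. A cluster $Q$ is \emph{rich} if it contains a special
comet, or more than $h(Q)$ stars of $F$. Let $\rho$ be the number of rich
clusters.

\begin{lemma}\label{lem:gain}
$4\Gamma\ge n-c(R)+2h(R)+\rho$.
\end{lemma}

\begin{proof}
Let $\delta$ be the number of rich clusters with no special comet, so that
$\rho\le\alpha+\beta+\gamma+\delta$. Apply Lemma~\ref{lem:stars} to the
$b$-stars at the centers of the pieces with $b\ge3$ outside these $\delta$
clusters. To the resulting acyclic set add the stars of $F$ inside these
clusters. The two sets use different terminals of $G_3$, so
\[
\nu(G_3)\ge h(R)-2\alpha+\delta .
\]
Each round of Phase~5 gains 2 and lowers $\nu$ by at most 1. Hence the gain
$\Gamma'$ of Phases 3--5 satisfies
\[
\Gamma'=2\alpha+2\beta+|F|\;\ge\;2\alpha+\beta+\nu(G_3)\;\ge\;
h(R)+\beta+\delta .
\]

The sum of $r(K)$ over the collapsed comets is $n-c(R)$. We have $r=2g-1$ in
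Phase~3 and $r=2g$ in Phase~5. In Phase~6 we have $r\le4g$, and $r\le4g-1$ for
a special comet. Thus $n-c(R)\le 2\Gamma'-\alpha+4(\Gamma-\Gamma')-\gamma$,
which gives
\[
4\Gamma\;\ge\;n-c(R)+2\Gamma'+\alpha+\gamma\;\ge\;n-c(R)+2h(R)+\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:classes}
Every cluster $Q$ has $c(Q)\le w(Q)+1$. If $Q$ is not rich, then
$c(Q)\le w(Q)$.
\end{lemma}

\begin{proof}
Let $P$ be the piece of an $(a,b)$-comet. List its terminals, starting with
those at the center, and mark the first one from each class. Suppose that $b'$
terminals at the center are marked, and that $a'$ forks have both terminals
marked. Then $c(P)\le a+a'+b'$, and the residual instance contains an
$(a',b')$-comet. It contains no 3-star and no $(1,2)$-, $(2,1)$- or
$(4,0)$-comet, since these have index at most $3/4$. If $b\ge1$, then $b'\ge1$
and so $a'+b'\le2$. If $b=0$, then $a'\le3$.

Thus $c(P)\le w(P)+1$ for every piece, and $c(P)\le w(P)$ for every light
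piece. Lemma~\ref{lem:count} now gives the first claim. It also gives the
second if $Q$ has a light piece.

Assume then that $Q$ is not rich and has no light piece. No piece of $Q$ has
$b=4$, as its 4-star would have survived Phase~3. So $h(Q)$ is the number of
its pieces with $b=3$. Let $j\le h(Q)$ be the number of stars of $F$ in $Q$.
Replace them by the $h(Q)$ disjoint 3-stars at the centers of those pieces. The
resulting set $F'$ is acyclic in $G_5$ and no smaller than $F$. Therefore $F'$
is also maximum, and $j=h(Q)$. We now exclude three kinds of pieces from $Q$.

\smallskip\noindent{\bf Case 1:} $b=2$, $a=0$. The 3-star given by
\eqref{eq:two} has two terminals that $F'$ does not use. It can be added to
$F'$, contrary to maximality.

\smallskip\noindent{\bf Case 2:} $b=3$, $a\ge1$. The piece contains the
terminals of a $(1,3)$-comet $K$, and only one star of $F'$ shares terminals
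with $K$. Hence $\nu(G_5/K)\ge|F|-1$, and the loop of Phase~5 would not have
ended.

\smallskip\noindent{\bf Case 3:} $b=2$, $a\ge1$. The piece contains the
terminals of a $(1,2)$-comet $K$, whose index is $2/3$. Consider the classes
just after $F$ is collapsed. Two terminals of $K$ lie in one class. Otherwise
Phase~6 would have to collapse a comet in $Q$, and the first such comet would
have index at most $2/3$ and be special. Each of the $j$ stars of $F'$ in $Q$
also has two terminals in one class, because no 3-star is left. So the classes
in $Q$ contain $j+1$ disjoint pairs of terminals. But a class formed by $i$
3-stars has $2i+1$ terminals and contains at most $i$ disjoint pairs. This
allows only $j$ pairs in $Q$, a contradiction.

\smallskip
Hence all pieces of $Q$ come from 3-stars, so $|Q|=3j$ and $w(Q)=j$. Collapsing
the $j$ stars of $F$ in $Q$ gives $c(Q)\le3j-2j=w(Q)$.
\end{proof}

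\subsection{Conclusion of the Analysis}

\begin{theorem}\label{thm:main}
The Six-Phase Algorithm, as specified above, runs in polynomial time, and on
every instance of \STP{} it returns a solution of cost at most
$\frac54\,\opt$.
\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:classes} over the clusters gives $c(R)-\rho\le w(R)$. By
Lemma~\ref{lem:gain} and \eqref{eq:opt}, four times the cost of Phases 3--6 is
at most
\[
8(n-1)-4\Gamma\;\le\;7n-8-2h(R)+c(R)-\rho\;\le\;7n-8-2h(R)+w(R)\;\le\;5\,\opt .
\qedhere
\]
\end{proof}

The constant is exact for this algorithm. On a path of $k$ non-terminals, each
with three terminals of its own, the algorithm pays $5k-2$, while
$\opt\le4k-1$.

\section{An Example for the Plain Exchange}\label{sec:example}

Suppose that Phase~5 may only exchange one star of $F$ for a $(1,3)$-comet,
keeping the other stars and creating no cycle. This is how the phase is used in
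the analysis of \cite{BKZ}. Let Phase~6 use comets of index below 1, as above.
We show that a bad choice in Phase~4 then leads to a ratio above $5/4$.

Take $k$ blocks. Each block has terminals $1,\dots,8$ and five non-terminals,
adjacent to the terminals as follows:
\[
v:\{1,2,3\},\quad f:\{4,5\},\quad u:\{6,7,8\},\quad
p:\{1,2,6\},\quad q:\{2,3,7\}.
\]
Add the edges $vf$ and $vu$ in each block, and join the $k$ copies of $v$ by a
path. The terminals and the copies of $v,f,u$ span a tree, so $\opt\le11k-1$.

Phases 1--3 do nothing. The 3-stars of a block cover only six terminals, so an
acyclic set contains at most two of them. Phase~4 may therefore choose the
stars at $p$ and $q$ in every block.

Every $(1,3)$-comet contains, in some block, either the terminals $1,2,3$, or
the terminals $6,7,8$ and two of $1,2,3$. In both cases it shares two terminals
with each of the two chosen stars of that block. Removing one star still leaves
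a cycle, so Phase~5 does nothing.

Each block now has the four classes $\{1,2,3,6,7\}$, $\{4\}$, $\{5\}$ and
$\{8\}$. A copy of $v$ is adjacent to only one class, so it cannot be a fork.
As a center it has $a+b\le2$, because its only class is also needed by the fork
$u$. So no comet has index below 1. This holds under either convention for
collapsing, since $p$ and $q$ have no non-terminal neighbors.

The total cost is $6k+2(4k-1)=14k-2$. The ratio $(14k-2)/(11k-1)$ exceeds $5/4$
for $k\ge4$ and tends to $14/11$. The example falls under the last case in the
analysis of Phases 4--5 in \cite{BKZ}, where the chosen stars link components
of the optimum in a cycle and an exchange is asserted to exist.

\end{document}
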